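# Hitting sets for unique-parse-tree circuits by isolating one word

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saptharishi and Tengse constructed hitting sets of size $(snd)^{O(\log d)}$ for noncommutative unique-parse-tree circuits, using depth reduction and basis isolation. We give a short, self-contained proof that isolates a single word and never transforms the circuit. Its only linear algebra is the rank of a triangular matrix. As a supplement, we reduce the exponent in their theorem on circuits with $k$ parse-tree shapes from exponential to quadratic in $k$.

## 1. Introduction

### The model and the theorem

A noncommutative circuit over a field $\mathbb F$ has input gates labelled by $x_1,\dots,x_n$, sum gates that take linear combinations, and product gates with two ordered inputs. Its size is its number of gates. Constants are written as scalars on wires, and longer products are bracketed from the left.

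A *parse tree* is obtained by unfolding the circuit from the output, keeping one input of each sum and both inputs of each product. Its value is a scalar times a word, and the circuit computes the sum of these values. Its *shape* is the ordered binary tree left after suppressing the sum gates and forgetting all labels. The circuit is *UPT* (unique parse tree) if all its parse trees have the same shape.

A *hitting set* for a class of polynomials is a set of $n$-tuples of matrices such that every nonzero member of the class is nonzero on some tuple. Throughout, $s,d\ge2$ and $\ell=\lceil\log_2 d\rceil$.

**Theorem 1** ([ST, Theorem 1.1]). *Over every field, there is an explicit hitting set of size $(snd)^{O(\log d)}$ for the homogeneous $n$-variate polynomials of degree $d$ computed by UPT circuits of size at most $s$. The set does not depend on the shape.*

### Previous work

Lagarde, Malod and Perifel [LMP] introduced UPT circuits and gave a white-box identity test. Lagarde, Limaye and Srinivasan [LLS] extended it to constantly many shapes. Quasipolynomial hitting sets for noncommutative and read-once oblivious branching programs are due to Forbes and Shpilka [FS13] and, in unknown order, to Agrawal, Gurjar, Korwar and Saxena [AGKS].

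The only earlier proof of Theorem 1 that I know is that of [ST]. It has four stages:

1. Use gate quotients to reduce the depth, in an auxiliary model with insertion products.
2. Convert the result to an ordinary circuit for a *shuffling* of the polynomial.
3. Show that the basis isolating weight assignments of [AGKS] preserve nonzeroness and pass to subspaces and products.
4. Construct such an assignment by induction over the shallow circuit.

Recent related work on nonassociative circuits also uses basis isolation [MRS].

In 2026, polynomial-size matrix hitting sets were found for noncommutative formulas and branching programs [O, BLMSSS]. These do not directly give Theorem 1, because UPT circuits compute palindromes, which need exponential-size branching programs [N]. Shuffling does not close this gap, since evaluating a shuffling of $f$ on those matrices is not an evaluation of $f$.

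### What is new

The hitting set below is of the same kind as that of [ST]. The analysis is new. Give additive weights to letters, and consider only the lightest words of the output polynomial.

- On the positions below a node of the shape, these words have at most $s$ different weights.
- By subtraction, they have at most $s^2$ different weights on the positions between two nested nodes.

The first fact replaces basis isolation. The second replaces gate quotients, the auxiliary model and shufflings. All that remains of depth reduction is a short lemma on splitting sets of leaves.

**Section 2 is the entire proof of Theorem 1.** Sections 3 and 4 are supplements. They derive the other two hitting sets of [ST], the first with a better bound.

Several ingredients are borrowed. Lemma 2 is the standard rank bound of [N, LMP]. The triangularity in Lemma 3 was used for bivariate polynomials in [FS12, GKS]. Lemma 4 is the classical tree-splitting step of [Br, VSBR]. The hash functions follow [KS], refining weights in rounds follows [AGKS, FGT], and the matrices are those of [FS13]. All are proved below.

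## 2. Proof of Theorem 1

Write $f[a]$ for the coefficient of $x_{a_1}\cdots x_{a_d}$ in $f$, where $a\in[n]^d$. For $U\subseteq[d]$, let $a_U$ be the restriction of $a$ to $U$. Let $\operatorname{rk}_U f$ be the rank of the matrix $(f[b,c])$, whose rows are indexed by $b\in[n]^U$ and whose columns are indexed by $c\in[n]^{[d]\setminus U}$.

Number the leaves of a shape $1,\dots,d$ from left to right, and identify each node with the set of leaves below it.

### Three lemmas

**Lemma 2.** *Let $f$ be the sum of the values of all parse trees of shape $T$ in a circuit of size $s$. Then $\operatorname{rk}_U f\le s$ for every node $U$ of $T$.*

*Proof.* Group these parse trees by the gate $g$ at the node $U$. Within a group, the subtree at $U$ and the rest of the parse tree can be chosen independently. The former supplies the letters in $U$, and the latter supplies the other letters. So each group contributes a matrix of the form $(P_g[b]\,Q_g[c])$, which has rank at most one. ∎

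A *weighting* $W$ gives each position $i$ and letter $\alpha$ an integer vector $W(i,\alpha)$. Vectors are compared lexicographically. The weight of $b\in[n]^U$ is $W(b)=\sum_{i\in U}W(i,b_i)$. The *lightest words* of $f\ne0$ are the words of minimum weight among those with $f[a]\ne0$.

**Lemma 3.** *As $a$ ranges over the lightest words of $f$, the weight $W(a_U)$ takes at most $\operatorname{rk}_U f$ values.*

*Proof.* Take lightest words $(b^1,c^1),\dots,(b^m,c^m)$ with $b^i\in[n]^U$ and $W(b^1)<\dots<W(b^m)$. For $i<j$, the word $(b^i,c^j)$ is lighter than $(b^j,c^j)$, so its coefficient is zero. Thus the submatrix $(f[b^i,c^j])_{i,j}$ is triangular with nonzero diagonal, and $m\le\operatorname{rk}_U f$. ∎

A *block* of $T$ is a set $U\setminus V$, where $U$ is a node and $V\subseteq U$ is a node or is empty. Since $T$ has $2d-1$ nodes, it has fewer than $4d^2$ blocks.

**Lemma 4.** *For $m\ge1$, every block of size at most $2m$ is a disjoint union of at most five blocks of size at most $m$.*

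*Proof.* We may assume $m<|U\setminus V|\le2m$. Let $Z$ be a minimal node with $V\subseteq Z\subseteq U$ and $|Z\setminus V|>m$. It is neither a leaf nor $V$, so it has children $X,Y$ with $V\subseteq X$. Then
$$U\setminus V=(U\setminus Z)\sqcup(X\setminus V)\sqcup Y.$$
By the choice of $Z$, the first two blocks have size at most $m$. If $V=\emptyset$, minimality also gives $|Y|\le m$, so three blocks suffice. Otherwise, apply that case to the block $Y=Y\setminus\emptyset$. ∎

### Isolating a word

Let $p$ be the least prime greater than $\max(n,2d^3s^{20})$. For $q\in[p]$, define the integer weighting
$$w_q(i,\alpha)=(\alpha q^i\bmod p)\in\{0,\dots,p-1\}.$$
Two distinct words $b,b'\in[n]^B$ have the same $w_q$-weight for at most $d$ values of $q$. Indeed, such a $q$ is a root modulo $p$ of the nonzero polynomial $\sum_{i\in B}(b_i-b'_i)z^i$.

**Proposition 5.** *Suppose $f\ne0$ and $\operatorname{rk}_U f\le s$ at every node $U$ of a binary tree $T$. Then there are $q_0,\dots,q_\ell\in[p]$ such that $f$ has exactly one lightest word under $(w_{q_0},\dots,w_{q_\ell})$.*

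*Proof.* Write $W_j=(w_{q_0},\dots,w_{q_j})$, and let $A_j$ be the set of lightest words under $W_j$. The order is lexicographic, so $A_{j+1}\subseteq A_j$. We choose the $q_j$ in turn so that:

> $(*_j)$ If $B$ is a block of size at most $2^j$, and $a,a'\in A_j$ satisfy $W_j(a_B)=W_j(a'_B)$, then $a_B=a'_B$.

Taking $q_0=1$ gives $(*_0)$, because $w_1(i,\alpha)=\alpha$.

Assume $(*_j)$. For every block $B=U\setminus V$, Lemma 3 shows that
$$W_j(a_B)=W_j(a_U)-W_j(a_V)$$
takes at most $s^2$ values on $A_j$. By $(*_j)$, the words of $A_j$ therefore have at most $s^2$ restrictions to each block of size at most $2^j$. By Lemma 4, they have at most $s^{10}$ restrictions to each block of size at most $2^{j+1}$.

Call $q$ *bad* if $w_q$ gives the same weight to two distinct such restrictions to the same block. The number of bad $q$ is at most
$$4d^2\cdot\binom{s^{10}}2\cdot d<p.$$
Choose $q_{j+1}$ that is not bad. Since $A_{j+1}\subseteq A_j$, this gives $(*_{j+1})$.

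Finally, apply $(*_\ell)$ to $B=[d]$. All words in $A_\ell$ have the same weight, so they are equal. ∎

### The hitting set

Fix $\Gamma\subseteq\mathbb F$ with $|\Gamma|=dp$. For each $(q_0,\dots,q_\ell)\in[p]^{\ell+1}$ and $(t_0,\dots,t_\ell)\in\Gamma^{\ell+1}$, include the tuple $(M_1,\dots,M_n)$ given by
$$y_{i,\alpha}=\prod_{j=0}^{\ell}t_j^{\,w_{q_j}(i,\alpha)},\qquad M_\alpha=\sum_{i=1}^d y_{i,\alpha}E_{i,i+1}.\tag{1}$$
Here the $E_{i,i+1}$ are matrix units of dimension $d+1$. The $(1,d+1)$ entry of $f(M_1,\dots,M_n)$ is
$$\hat f(y):=\sum_a f[a]\prod_i y_{i,a_i}=\sum_a f[a]\prod_j t_j^{\,w_{q_j}(a)}.$$

Let $f\neq0$ be computed by a UPT circuit of size at most $s$. By Lemma 2 and Proposition 5, some choice of the $q_j$ gives $f$ a unique lightest word. The monomial in $t_0,\dots,t_\ell$ contributed by that word cannot cancel. So $\hat f(y)$ is a nonzero polynomial of degree less than $dp$ in each $t_j$, and it is nonzero somewhere on $\Gamma^{\ell+1}$.

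There are at most $(dp^2)^{\ell+1}$ tuples, which is $(snd)^{O(\log d)}$ by Bertrand's postulate. Each is computed from its index in $\operatorname{poly}(s,n,d)$ operations.

If $|\mathbb F|<dp$, take $\Gamma$ in an extension of degree $O(\log dp)$. To obtain matrices over $\mathbb F$ itself, replace each entry by the $\mathbb F$-matrix of multiplication by that entry. This proves Theorem 1. ∎

**Remark.** The proof never uses that the nodes are intervals. So the points $y$ also hit the commutative UPT set-multilinear circuits of [ST], with an unknown tree and an unknown order of its leaves.

## 3. Supplement: few shapes

For circuits with at most $k$ shapes, [ST, Theorem 1.2] states the bound $(s^{2^k}nd)^{O(\log d)}$. The next theorem implies that bound and stays quasipolynomial when $k$ is polylogarithmic. To my knowledge, this improvement is new.

**Theorem 6.** *Over every field, there is an explicit hitting set of size*
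$$s^{O(k^2)}\,(s^knd)^{O(\log d)}$$
*for the homogeneous $n$-variate polynomials of degree $d$ computed by circuits of size at most $s$ with at most $k$ shapes.*

As in [GKST, ST], we eliminate one summand at a time using a linear dependency among a few rows. We merge variables as in [FS12]. The new ingredient is a token count that controls the growth of ranks.

### Setup

A *tensor on* $I\subseteq[d]$ is an array indexed by $[n]^I$. The notations $\operatorname{rk}_U g$ and $\hat g$ extend to tensors. We use three facts.

- **(a)** Applying a linear functional to positions that all lie on one side of a cut does not increase the rank across that cut. It only takes linear combinations of rows, or of columns.
- **(b)** For disjoint $X,Y$, we have $\operatorname{rk}_{X\cup Y}g\le\operatorname{rk}_Xg\cdot\operatorname{rk}_Yg$. Each column at $X\cup Y$ lies in the tensor product of the column spaces at $X$ and at $Y$.
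- **(c)** If the coefficient matrix of $P(z,t)\neq0$ has rank at most $\rho$, then its lowest and highest homogeneous parts each have at most $\rho$ monomials. This is Lemma 3 with two positions, exponents as letters, and plus or minus the exponent as weight.

Put $\sigma=s+1$ and $r=\sigma^k$. Let $H$ be the set of points $y$ in (1), constructed with $r$ in place of $s$. Section 2 applies unchanged to any nonempty set of positions $I\subseteq[d]$. Interpolate a curve $G(t)=(G_{i,\alpha}(t))$ of degree less than $|H|$ through $H$. Then:

- **(d)** If a tensor $g\ne0$ has rank at most $r$ at every node of some binary tree on its positions, then $\hat g(G(t))\ne0$.

Let $D=d|H|$, and choose $\gamma\neq0$ of multiplicative order at least $D$. Any $D^2$ nonzero field elements include such an element. Small fields are handled by an extension, as before. For $\phi:I\to\{0,\dots,r^2-1\}$, put
$$G^\phi_{i,\alpha}(t)=G_{i,\alpha}(\gamma^{\phi(i)}t).$$

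The ordered set $I$ has $|I|+1$ *gaps*: one at each end and one between each pair of consecutive elements. Suppose tokens are placed on the gaps. For a nonempty interval $U$ of $I$, let $e(U)$ be the number of tokens on the two gaps bounding $U$. Call a tensor $g$ *good* for this placement if some binary tree on $I$, whose nodes are intervals, satisfies
$$\operatorname{rk}_U g<\sigma^{1+e(U)}\quad\text{at every node }U.$$

### The induction

**Lemma 7.** *Let $1\le m\le k$. Suppose $g=g_1+\dots+g_m\ne0$, where the $g_i$ are tensors on $I$ that are good for a common placement of at most $k-m$ tokens. Then $\hat g(G^\phi(t))\ne0$ for some $\phi$ that changes value at most $2m$ times along $I$.*

*Proof.* We use induction on $m$. Let $T_i$ be the tree of $g_i$. Every threshold $\sigma^{1+e(U)}$ is at most $r$. If $g$ itself is good with the tree $T_1$, then $\phi=0$ works by (d). This covers $m=1$.

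Otherwise, let $U$ be a minimal node of $T_1$ with
$$\operatorname{rk}_U g\ge N:=\sigma^{1+e(U)}.$$
Since $\operatorname{rk}_I g=1$, we have $U\ne I$.

*Eliminating $g_1$.* Choose $N$ independent rows of $g$ at $U$. The corresponding rows of $g_1$ are dependent. Let $(\lambda_b)$ be a nontrivial dependency among them, and put $g_i'=\sum_b\lambda_b\,g_i[b,\cdot]$. Then
$$g':=\sum_b\lambda_b\,g[b,\cdot]=g_2'+\dots+g_m'$$
is a nonzero tensor on $I'=I\setminus U$.

*Moving the tokens.* Deleting $U$ merges the gaps inside and bounding $U$ into one gap. Move all their tokens there and add one new token. Write $e'$ for the new counts.

We check that each $g_i'$ is good, using the tree whose nodes are the nonempty sets $V\setminus U$ with $V$ a node of $T_i$. There are two cases.

1. Suppose $V$ contains $U$ or is disjoint from it. Then $\operatorname{rk}_{V\setminus U}g_i'\le\operatorname{rk}_Vg_i$ by (a), and $e'(V\setminus U)\ge e(V)$.

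2. Otherwise the intervals $U$ and $V$ cross. Their four bounding gaps are distinct, and all tokens on them end up on the gaps bounding $V\setminus U$. So does the new token. Hence $e'(V\setminus U)\ge e(U)+e(V)+1$. The matrix of $g_i'$ at $V\setminus U$ is a linear combination of $N$ submatrices of the matrix of $g_i$ at $V$. Therefore
$$\operatorname{rk}_{V\setminus U}g_i'\le N\operatorname{rk}_Vg_i<\sigma^{2+e(U)+e(V)}\le\sigma^{1+e'(V\setminus U)}.$$

By induction, $\widehat{g'}(G^{\phi'}(t))\ne0$ for some $\phi'$ on $I'$ with at most $2(m-1)$ changes. This polynomial has degree less than $D$, so it is nonzero at some field element $t_0$.

*Restoring $U$.* Substitute $G^{\phi'}(t_0)$ into the positions $I'$ of $g$. The resulting tensor $c$ on $U$ is nonzero, since $\sum_b\lambda_bc[b]\ne0$. By (a) and the minimality of $U$, it has rank at most $r$ at every node of the subtree of $T_1$ rooted at $U$. So (d) gives
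$$P(z,t):=\hat g\bigl(G(z)\text{ on }U,\ G^{\phi'}(t)\text{ on }I'\bigr)\ne0.$$

The coefficient matrix of $P$ has rank at most $\operatorname{rk}_Ug$, and $\operatorname{rk}_Ug\le r^2$. If $U$ has children, this follows from (b) and minimality. If $U$ is a leaf, it is a node of every $T_i$, so its rank is at most $kr\le r^2$.

By (c), the lowest homogeneous part of $P$ is a sum $\sum_u\beta_uz^ut^{\delta-u}$ of at most $r^2$ nonzero terms. Each $u$ is less than $D$, so the elements $\gamma^u$ are distinct. By the Vandermonde determinant, $\sum_u\beta_u\gamma^{ju}\ne0$ for some $0\le j<r^2$. Thus $P(\gamma^jt,t)\ne0$.

Extend $\phi'$ by the value $j$ on the interval $U$. This adds at most two changes. ∎

*Proof of Theorem 6.* By Lemma 2, $f$ is a sum of at most $k$ tensors that are good with no tokens, one for each shape with $d$ leaves. At most $d^{2k}r^{4k+2}$ functions $\phi$ on $[d]$ have at most $2k$ changes. For each of them, take the points $y=G^\phi(t)$ at $D$ distinct values of $t$, and form the matrices $M_\alpha$ as in (1).

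Since $\hat f(G^\phi(t))$ has degree less than $D$, Lemma 7 shows that this is a hitting set. Its size is at most
$$D\,d^{2k}r^{4k+2}=s^{O(k^2)}(s^knd)^{O(\log d)},$$
and it can be listed in time polynomial in this bound. ∎

## 4. Supplement: known shape and small width

The remaining hitting set [ST, Theorem 1.3] also needs no circuit transformation. Like [ST], we use the substitution of [GKS].

**Theorem 8.** *Fix a shape $T$ and $\omega\ge2$, and put $L=dn\,\omega^{8\ell}$. In characteristic zero or greater than $L$, there is an explicit hitting set of size $L+1$ for UPT circuits of shape $T$ in which at most $\omega$ gates can occupy any one node.*

*Proof.* The proof of Lemma 2 bounds the rank at each node by $\omega$. The complement of a block $U\setminus V$ is $V\sqcup([d]\setminus U)$. So, by (b), every block has rank at most $\rho=\omega^2$.

Suppose $P(z,z')\ne0$ has degree $\delta\le L$ and a coefficient matrix of rank at most $\rho$. We claim that
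$$P(t^\rho,t^\rho+t^{\rho-1})\ne0.\tag{2}$$
By (c), its highest homogeneous part $Q$ has at most $\rho$ monomials. Hence $Q(1,u)$ vanishes to order less than $\rho$ at $u=1$: apply $(u\,\partial_u)^j$ for $0\le j<\rho$ and use the Vandermonde determinant. The contribution $t^{\rho\delta}Q(1,1+1/t)$ of $Q$ therefore has degree greater than $\rho(\delta-1)$. The other terms of $P$ contribute degree at most $\rho(\delta-1)$, which proves (2).

Now substitute $y_{i,\alpha}=z_i^\alpha$ in $\hat f$. This preserves nonzeroness. Use Lemma 4 to split $[d]$ recursively into singletons in $\ell$ levels.

Working upward, merge the variables of the at most five parts of each block, one part at a time. Each merge uses (2) with a fresh variable $t$, over the field of rational functions in all other variables. One of the two merged variables occupies exactly the positions of a block, so the rank hypothesis holds.

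Each position takes part in at most $4\ell$ merges. We end with a nonzero univariate polynomial of degree at most $dn\rho^{4\ell}=L$. Evaluate the substitution at $L+1$ points and form the matrices $M_\alpha$ as in (1). ∎
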